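\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[thm]{}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Periodic points of cohomologically hyperbolic automorphisms]
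{Failure of the Manin--Mumford and unlikely intersection principles for cohomologically hyperbolic automorphisms of affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge 4$ be even. We give an explicit polynomial automorphism of $\bbA^n$ for which every subvariety of dimension at least two in general position contains a Zariski dense set of periodic points. It is cohomologically hyperbolic, and none of its iterates preserves a fibration or a foliation. We also give $n/2$ such automorphisms which share a Zariski dense set of periodic points, although they generate a free semigroup and no two of them have the same periodic points. Thus the rigidity of periodic points known for plane H\'enon maps does not extend to cohomologically hyperbolic automorphisms in higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The ground field is $\bbC$ unless another one is named. Let $g$ be an automorphism of the affine space $\bbA^n$, and let $\Per(g)$ be its set of periodic points. For $0\le j\le n$, let $\deg_j(g)$ be the number of points of $L\cap g^{-1}(L')$, where $L$ and $L'$ are general affine subspaces of dimension $j$ and of codimension $j$. The limit
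$$d_j(g):=\lim_{N\to\infty}\deg_j(g^N)^{1/N}$$
exists and is invariant under conjugation (cf.~\cite{DS}); it is the $j$-th {\it dynamical degree}.

We call $g$ {\it cohomologically hyperbolic} if one of the $d_j(g)$ is strictly larger than all the others. We call $g$ {\it primitive} if it descends along no dominant rational map $\bbA^n\dashrightarrow B$ with $0<\dim B<n$. H\'enon maps of the plane have both properties. By Xie \cite{Xie}, the periodic points of a cohomologically hyperbolic map are Zariski dense.

The {\it dynamical Manin--Mumford problem}, as posed by Dujardin and Favre \cite{DF} for endomorphisms of quasi-projective varieties, asks which subvarieties contain a Zariski dense set of (pre)periodic points. The guiding principle is that such subvarieties are exceptional. The familiar ones are preperiodic, or come from algebraic groups \cite{GTZ}, or are fixed by an involution reversing the dynamics \cite{DF}. See \cite{DF} and \cite{GZ} for H\'enon maps, and \cite{GT} for general endomorphisms of projective spaces.

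The companion {\it unlikely intersection principle} says that two maps with a Zariski dense set of common (pre)periodic points have the same (pre)periodic points. Baker and DeMarco \cite{BD} proved it on $\bbP^1$, and Yuan and Zhang \cite{YZ} for polarized endomorphisms over number fields. For H\'enon maps over number fields \cite[Theorem D]{DF}, and for loxodromic automorphisms of certain Markov surfaces \cite{Ab}, the two maps even have a common iterate.

Do these principles hold for all primitive, cohomologically hyperbolic automorphisms of affine spaces? We show that both fail in every even dimension $n\ge4$.

The first result concerns the Manin--Mumford problem. Write $H_\infty:=\bbP^n\setminus\bbA^n$ and $Y_\infty:=\overline Y\cap H_\infty$ for a subvariety $Y\subseteq\bbA^n$. The empty set has dimension $-1$.

\begin{thm}\label{MM}
Let $n\ge4$ be even. There are an automorphism $f$ of $\bbA^n$, defined over $\bbQ$, and a linear subspace $\Pi\subset H_\infty$ of codimension two, with the following properties.
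\begin{enumerate}
\item[(1)] $f$ is cohomologically hyperbolic, and no positive power of $f$ preserves a non-trivial distribution (see {\rm\ref{dist}}). In particular, all positive powers of $f$ are primitive.
\item[(2)] Let $Y\subseteq\bbA^n$ be an irreducible subvariety with
$$\dim Y\ge2\quad\text{and}\quad \dim(Y_\infty\cap\Pi)\le\dim Y-3 .$$
Then $\Per(f)\cap Y$ is Zariski dense in $Y$.
\item[(3)] A very general translate of any curve contains no periodic point of $f$.
\end{enumerate}
\end{thm}

The second condition in (2) only says that $Y_\infty$ meets $\Pi$ properly. So {\it every} irreducible subvariety of dimension at least two contains a Zariski dense set of periodic points, once it is moved by a general element of $\GL_n(\bbC)$. By (3), the bound two is optimal.

The second result concerns unlikely intersections. Group automorphisms of a torus share all torsion points as periodic points, but they preserve linear foliations. Property (1) above rules out an explanation of this kind.

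\begin{thm}\label{UI}
Let $m\ge2$. There are automorphisms $f_1,\dots,f_m$ of $\bbA^{2m}$, defined over $\bbQ$ and each satisfying Theorem {\rm\ref{MM}\,(1)}, such that:
\begin{enumerate}
\item[(1)] The algebraic points of $\Per(f_1)\cap\dots\cap\Per(f_m)$ are Zariski dense in $\bbA^{2m}$.
\item[(2)] For $i\ne j$, some algebraic point is periodic for $f_i$ but not for $f_j$. In particular, $f_i^{a}\ne f_j^{b}$ for all nonzero integers $a,b$.
\item[(3)] $f_1,\dots,f_m$ freely generate a free semigroup.
\end{enumerate}
\end{thm}

The maps are explicit. Let $n=2m$, with coordinates $(x,y)\in\bbA^m\times\bbA^m$. Fix an integer $k\ge6$ with $k>3^{m-1}$, and a prime $\ell\equiv1\pmod k$. For $n=4$ one can take $k=6$ and $\ell=7$. Define $F=(F_1,\dots,F_m)$ by
$$F_1(x):=x_1^{k+1}(x_1^k-1)+\sum_{i=2}^m(x_i^k-1),\qquad F_i(x):=x_i^k-1\quad(2\le i\le m),$$
and consider the two involutions
\begin{align*}
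s(x,y)&:=(x,\ \ell^{-1}F(x)-y),\\
r(x,y)&:=(x_1+y_1,\ x_2+y_1y_2,\ \dots,\ x_m+y_1y_m,\ -y_1,\ y_2,\ \dots,\ y_m).
\end{align*}
Throughout the paper,
\begin{equation}\label{deff}
f:=r\circ s,\qquad \Pi:=\{x_1=y_1=0\}\subset H_\infty .
\end{equation}
The map $f_i$ is the conjugate of $f$ by the exchange of $(x_1,y_1)$ and $(x_i,y_i)$, so that $f_1=f$.

\begin{proposition}\label{degrees}
We have $d_1(f)=2k+1$, $d_m(f)\ge(k-1)k^{m-1}$, and $d_j(f)=d_{n-j}(f)$ for all $j$. Moreover, $d_m(f)>d_j(f)$ for all $j\ne m$.
\end{proposition}

\begin{remark}
For a cohomologically hyperbolic map, the periodic points whose whole orbit lies in a suitable dense open set are isolated \cite{Xie} and of bounded height \cite{Wang}, \cite{MS}. There is no conflict with our results: the periodic orbits produced in Section \ref{rev} all pass through a fixed hyperplane. Theorem \ref{MM} does not give a full classification for $f$, since it leaves aside special curves and the subvarieties which meet $\Pi$ improperly.
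\end{remark}

The proofs draw on several known ideas. Periodic orbits have been constructed from reversing involutions since DeVogelaere \cite{DeV}, and Dujardin and Favre \cite{DF} did so for H\'enon maps. We lift periodic points from finite fields, as in \cite{Fa} and \cite{Xie}; reversible maps over finite fields were studied in \cite{RV}. The horseshoe in Section \ref{horse} is an $\ell$-adic form of the anti-integrable limit of \cite{AA}; compare \cite{ADP}. For related rigidity theorems on projective surfaces, see \cite{CD}.

\section{Preliminaries}

Subvarieties of $\bbA^n$ are closed. If $Y$ is irreducible of dimension $e\ge1$, then $Y_\infty$ has pure dimension $e-1$. The {\it leading form} of a polynomial is its homogeneous part of top degree. If a polynomial vanishes on $Y$, then its leading form vanishes on $Y_\infty$. Tangent maps are denoted by $g_*$, and Jacobian matrices by a prime.

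\begin{setup}\label{dist}
{\bf Distributions and fibrations}
\vskip 1pc

A {\it distribution} on $\bbA^n$ is a saturated coherent subsheaf $\cF$ of the tangent sheaf. It is {\it non-trivial} if its rank is neither $0$ nor $n$. The points where $\cF$ is a subbundle form a dense open set, its {\it regular locus}. An automorphism which preserves $\cF$ also preserves this locus.

If $g$ descends along a dominant rational map $\pi:\bbA^n\dashrightarrow B$ with $0<\dim B<n$, then the kernel of $d\pi$ defines a non-trivial $g$-invariant distribution.
\end{setup}

\begin{setup}\label{red}
{\bf Reduction of linear subspaces}
\vskip 1pc

Over a non-archimedean valued field, $\|\cdot\|$ denotes the maximum norm. Let $K:=\bbC_\ell$, normalized by $|\ell|=1/\ell$, with valuation ring $O$ and residue field $\kappa$. The {\it reduction} of a linear subspace $V\subseteq K^n$ is the image $\widetilde V\subseteq\kappa^n$ of $V\cap O^n$. It has the same dimension as $V$, and it is a locally constant function of $V$ on the Grassmannian.

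The fields $K$ and $\bbC$ are isomorphic. Since $f$ is defined over $\bbQ$, we may study its degrees and its invariant distributions over $K$.
\end{setup}

We record two elementary lemmas.

\begin{lemma}\label{deglem}
Let $g\in\Aut(\bbA^n)$.
\begin{enumerate}
\item[(1)] $d_j(g)\le d_1(g)^j$ and $d_j(g^{-1})=d_{n-j}(g)$.
\item[(2)] For any affine subspaces $L$ of dimension $j$ and $L'$ of codimension $j$, the set $L\cap g^{-1}(L')$ has at most $\deg_j(g)$ isolated points.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from B\'ezout's theorem and the definition. The set in (2) is cut out by $n$ equations in $\bbC^n$. Its isolated points therefore persist under a small perturbation of $(L,L')$, and the perturbed pair can be taken general.
\end{proof}

\begin{lemma}[{cf.~\cite{DeV}, \cite{DF}}]\label{mirror}
Let $g,\rho\in\Aut(\bbA^n)$ satisfy $\rho g\rho^{-1}=g^{-1}$, and let $Z$ be a set fixed pointwise by $\rho$. Then $g^{2(M-N)}$ is the identity on $g^M(Z)\cap g^N(Z)$ for all $M,N\in\bbZ$.
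\end{lemma}

\begin{proof}
The set $g^M(Z)$ is fixed pointwise by $g^M\rho g^{-M}=g^{2M}\rho$, and $g^N(Z)$ by $g^{2N}\rho$. Compose the first map with the inverse of the second.
\end{proof}

\section{Reversible automorphisms of affine spaces and applications}\label{rev}

\begin{setup}\label{hyp}
{\bf Reversing symmetries which fix a hypersurface}
\vskip 1pc

Consider $g,\rho\in\Aut(\bbA^n)$, a non-constant polynomial $z$, and linear forms $a,b$. Suppose that $g^{\pm1},z,a,b$ have coefficients in a finitely generated subring $R\subset\bbC$, and that:
\begin{enumerate}
\item[(i)] $\rho g\rho^{-1}=g^{-1}$, and $\rho$ fixes $Z:=\{z=0\}$ pointwise;
\item[(ii)] for every $N\ge1$, the leading form of $z\circ g^N$ (resp.\ $z\circ g^{-N}$) is a unit of $R$ times a positive power of $a$ (resp.\ $b$).
\end{enumerate}
Put $\Pi_g:=\{a=b=0\}\subseteq H_\infty$.
\end{setup}

\begin{proposition}\label{dense}
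In the situation of {\rm\ref{hyp}}, let $Y\subseteq\bbA^n$ be irreducible of dimension $e\ge2$, with $\dim(Y_\infty\cap\Pi_g)\le e-3$. Let $S$ run through the irreducible components of the sets
$$Y\cap g^M(Z)\cap g^{-N}(Z),\qquad M,N\ge1 .$$
Then:
\begin{enumerate}
\item[(1)] $S\subseteq\Per(g)$, $\dim S=e-2$ and $S_\infty\subseteq Y_\infty\cap\Pi_g$ for every $S$.
\item[(2)] The union of all the $S$ is Zariski dense in $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{mirror} gives $S\subseteq\Per(g)$. By (ii) we have $S_\infty\subseteq Y_\infty\cap\Pi_g$, so $\dim S\le e-2$. Equality holds because $S$ is a component of a set cut out on $Y$ by two equations. This proves (1). We prove (2) in two steps.

\medskip
{\it Step 1. The union of the sets $Y\cap g^M(Z)$, $M\ge1$, is Zariski dense in $Y$.}

Cutting a projective set by a hyperplane lowers its dimension by at most one. Hence $Y_\infty\cap\{b=0\}$ has dimension at most $e-2$. By (ii), the homogenization of $z\circ g^{-M}$ therefore cuts out on $\overline Y$ a non-empty set of pure dimension $e-1$ with no component in $H_\infty$. So $Y\cap g^M(Z)$ is non-empty of pure dimension $e-1$.

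Let $C$ be one of its components. As $C_\infty\subseteq\{b=0\}$, we have
\begin{equation}\label{Cinf}
\dim\bigl(C_\infty\cap\{a=0\}\bigr)\le e-3<\dim C_\infty .
\end{equation}
Suppose that also $C\subseteq g^{M'}(Z)$ for some $M'\neq M$. By Lemma \ref{mirror}, $g^L$ is the identity on $C$ for some $L>M$. Then $z\circ g^{L-M}$ vanishes on $C$, so $a$ vanishes on $C_\infty$. This contradicts \eqref{Cinf}. Thus different values of $M$ give different hypersurfaces of $Y$, and Step 1 follows.

\medskip
{\it Step 2. For $C$ as above, the union of the sets $C\cap g^{-N}(Z)$, $N\ge1$, is Zariski dense in $C$.}

Let $h$ be a polynomial which does not vanish identically on $C$. Enlarge $R$ so that it contains the coefficients of $h$ and so that $C$ is defined over its fraction field. Let $\overline\cC\subseteq\bbP^n_R$ be the closure of the resulting model of $C$. It is an integral scheme of dimension $\dim R+e-1$. By \eqref{Cinf} and the semicontinuity of fibre dimension, after inverting one element of $R$, all fibres of
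$$\overline\cC\cap H_\infty\cap\{a=0\}\longrightarrow\Spec R$$
have dimension at most $e-3$.

Let $\cC$ be the non-empty open subscheme of $\overline\cC\cap\bbA^n_R$ where $h$ is invertible, and put $T_N:=\cC\cap\{z\circ g^N=0\}$. The leading coefficients in (ii) are units. So on each fibre of $\overline\cC$, the homogenization of $z\circ g^N$ cuts out a set which meets $H_\infty$ in dimension at most $e-3$. Hence
\begin{equation}\label{fibres}
\text{for every $N\ge1$, all fibres of $T_N\to\Spec R$ have dimension at most $e-2$.}
\end{equation}

Choose a closed point $c$ of $\cC$. Its residue field is finite, and $g$ permutes the points of $\bbA^n$ over that field. So $g^L(c)=c$ for some $L>M$. Put $N:=L-M$. Since $z\circ g^{-M}$ vanishes on $\cC$, we get
$$z(g^N(c))=z(g^{-M}(c))=0 .$$
Thus $T_N$ is non-empty.

Let $T$ be an irreducible component of $T_N$. As $\cC$ is integral and of finite type over $\bbZ$, Krull's principal ideal theorem gives $\dim T\ge\dim R+e-2$. By \eqref{fibres}, $T$ dominates $\Spec R$. So $T$ has a complex point lying over the inclusion $R\subset\bbC$. This is a point of $C\cap g^{-N}(Z)$ at which $h\ne0$. Step 2 follows, and with it part (2).
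\end{proof}

\begin{setup}
{\bf Consequences for the automorphisms $f$ and $f_i$}
\vskip 1pc

We return to the map \eqref{deff}. From now on,
$$q:=2k+1,\qquad Z:=\{y_1=0\}.$$
Since $r$ and $s$ are involutions, $rfr=f^{-1}$. The involution $r$ fixes $Z$ pointwise.
\end{setup}

\begin{lemma}\label{growth}
Let $P=(x,y)$ be a point over a non-archimedean valued field in which $|\ell|=1$. Suppose that $|x_1|>1$ and $\|P\|\le|x_1|^2$, and write $f(P)=(\hat x,\hat y)$. Then:
\begin{enumerate}
\item[(1)] $|\hat x_1-\ell^{-1}x_1^q|<|x_1|^q$ and $|\hat y_1+\ell^{-1}x_1^q|<|x_1|^q$.
\item[(2)] $|\hat x_1|=|x_1|^q$ and $\|f(P)\|\le|\hat x_1|^2$. In particular, $P$ is not periodic.
\item[(3)] If $i\ge2$ and $\|P\|\le|x_i|^2$, then $|\hat x_i|>|\hat x_1|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u:=\ell^{-1}F(x)-y$. For $i\ge2$ we have
$$\hat x_1=x_1+u_1,\qquad\hat y_1=-u_1,\qquad\hat x_i=x_i+u_1u_i,\qquad\hat y_i=u_i .$$
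The hypothesis gives $|u_1-\ell^{-1}x_1^q|\le|x_1|^{2k}$ and $|u_i|\le|x_1|^{2k}$. Since $2k<q$, the estimates in (1) and (2) follow. The point $f(P)$ again satisfies the hypothesis, so the first coordinate grows strictly along the orbit. In case (3) we have $|u_i|=|x_i|^k$, and hence $|\hat x_i|=|x_1|^q|x_i|^k$.
\end{proof}

\begin{corollary}\label{leading}
The map $f$ satisfies {\rm\ref{hyp}} with
$$\rho=r,\qquad z=y_1,\qquad a=x_1,\qquad b=x_1+y_1,\qquad R=\bbZ[1/\ell],$$
so that $\Pi_f=\Pi$. For $N\ge1$, the polynomials $y_1\circ f^{\pm N}$ have degree $q^N$, and $f^N(Z)\ne Z$. Finally, $d_1(f)=q$.
\end{corollary}

\begin{proof}
Give the field $\bbQ(x,y)$ the absolute value $2^{\deg}$. The tautological point $(x,y)$ and the point $r(x,y)$ both satisfy the hypothesis of Lemma \ref{growth}. By induction, the leading forms of $y_1\circ f^N$ and $y_1\circ f^N\circ r$ are units of $\bbZ[1/\ell]$ times $x_1^{q^N}$ and $(x_1+y_1)^{q^N}$. Since
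$$y_1\circ f^{-N}=y_1\circ r\circ f^N\circ r=-y_1\circ f^N\circ r,$$
condition (ii) holds. As $x_1$ does not vanish on $Z_\infty$, we have $f^N(Z)\neq Z$. The same induction gives $q^N\le\deg f^N\le2q^N$, so $d_1(f)=q$.
\end{proof}

\begin{corollary}\label{indep}
Assertions {\rm(2)} and {\rm(3)} of Theorem {\rm\ref{UI}} hold.
\end{corollary}

\begin{proof}
Extend the $2$-adic absolute value to $\overline\bbQ$. Note that $\ell$ is odd.

For (2), take the point $P$ with $y=0$, with $x_j=1/2$, with $x_i$ a root of
$$t^{2k+1}-t^{k+1}=1-2^{-k},$$
and with all other $x$-coordinates equal to $1$. Then $y_i$ vanishes at both $P$ and $f_i(P)$, so $f_i^2(P)=P$ by Lemma \ref{mirror}. On the other hand, $|x_i|<2$, so $\|P\|=|x_j|=2$. By Lemma \ref{growth}, $P$ is not periodic for $f_j$.

For (3), let $\cR$ be the non-empty set of algebraic points $P$ such that $|x_i|>1$ and $\|P\|\le|x_i|^2$ for all $i$. By Lemma \ref{growth}, $f_i$ maps $\cR$ into the part of $\cR$ where $|x_i|<|x_j|$ for all $j\ne i$. So the sets $f_i(\cR)$ are pairwise disjoint subsets of $\cR$. As the $f_i$ are injective, the ping-pong lemma for semigroups applies.
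\end{proof}

\section{An $\ell$-adic horseshoe and proofs of the main results}\label{horse}

It remains to bound $d_m(f)$ from below and to exclude invariant distributions. Until the end of the proof of Proposition \ref{nodist}, we work over the field $K$ of \ref{red}.

\begin{setup}\label{chart}
{\bf The map $f$ as a recurrence}
\vskip 1pc

For $u\in\bbA^m$ with $u_1\ne0$, put $\gamma(u):=(u_1,u_2/u_1,\dots,u_m/u_1)$. The map
$$\Phi(x^-,x):=\bigl(x,\ \gamma(x^--x)\bigr)$$
is an isomorphism from $\{x_1^-\ne x_1\}\subset\bbA^m\times\bbA^m$ onto $\bbA^n\setminus Z$. We use it as a chart, also for tangent vectors. One checks that $r(\Phi(x^-,x))=\Phi(x,x^-)$. Hence $f$ sends $\Phi(x^{(j-1)},x^{(j)})$ to $\Phi(x^{(j)},x^{(j+1)})$ if and only if
\begin{equation}\label{rec}
F(x^{(j)})=\ell\,\gamma(x^{(j+1)}-x^{(j)})+\ell\,\gamma(x^{(j-1)}-x^{(j)}).
\end{equation}

Since $\ell\equiv1\pmod k$, the ring $\bbZ_\ell$ contains the group $\mu_k$ of $k$-th roots of unity, and these are distinct modulo $\ell$. Put $\Sigma:=\mu_k^m$ and $\one:=(1,\dots,1)\in\Sigma$. The map $F$ vanishes on $\Sigma$. For $\eta\in\Sigma$ and a vector $v$, with $i$ running from $2$ to $m$, we have
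\begin{equation}\label{jac}
F'(\eta)v=k\Bigl(v_1+\sum_i\frac{v_i}{\eta_i},\ \Bigl(\frac{v_i}{\eta_i}\Bigr)_i\Bigr),
\qquad
\gamma'(u)^{-1}v=\Bigl(v_1,\ \Bigl(\frac{u_i}{u_1}v_1+u_1v_i\Bigr)_i\Bigr).
\end{equation}
Thus $F'(\eta)\in\GL_m(\bbZ_\ell)$, and $\gamma'(u)\in\GL_m(\bbZ_\ell)$ if $u\in\bbZ_\ell^m$ and $u_1$ is a unit.

Call a sequence in $\Sigma$ {\it admissible} if consecutive terms have different first coordinates. Let $\Omega\subset\Sigma^\bbZ$ be the compact space of admissible sequences $\omega=(\xi^{(j)})_{j\in\bbZ}$. Let $\sigma\omega:=(\xi^{(j+1)})_j$ be the shift and $\check\omega:=(\xi^{(-1-j)})_j$ the reversal. Any two elements of $\Sigma$ are joined by admissible sequences with any given number $\ge2$ of steps. So periodic sequences are dense in $\Omega$, and so is every non-empty open subset invariant under a positive power of $\sigma$.
\end{setup}

\begin{lemma}[{cf.~\cite{AA}, \cite{ADP}}]\label{shoe}
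For each $\omega\in\Omega$ there is a unique solution $(x^{(j)}(\omega))_{j\in\bbZ}$ of \eqref{rec} with $x^{(j)}(\omega)\in\xi^{(j)}+\ell\bbZ_\ell^m$. Put $P(\omega):=\Phi(x^{(-1)}(\omega),x^{(0)}(\omega))$. Then:
\begin{enumerate}
\item[(1)] If $\omega$ and $\omega^*$ have the same $j$-th term, and $\Delta^{(i)}:=x^{(i)}(\omega^*)-x^{(i)}(\omega)$, then
$$\|\Delta^{(j)}\|\le\ell^{-1}\max_{|i-j|\le1}\|\Delta^{(i)}\| .$$
\item[(2)] The map $P$ is continuous and injective, $f(P(\omega))=P(\sigma\omega)$ and $r(P(\omega))=P(\check\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hensel's lemma, $F$ maps the ball $\xi+\ell\bbZ_\ell^m$ isometrically onto $\ell\bbZ_\ell^m$ for every $\xi\in\Sigma$. On the set of $u\in\bbZ_\ell^m$ with $u_1$ a unit, $\gamma$ is $1$-Lipschitz and takes values in $\bbZ_\ell^m$. Inverting $F$ on each ball turns \eqref{rec} into a fixed point equation on $\prod_j(\xi^{(j)}+\ell\bbZ_\ell^m)$, for a map which contracts the supremum metric by the factor $1/\ell$. This gives existence, uniqueness and (1).

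If $\omega$ and $\omega^*$ agree for $|j|\le J$, then iterating (1) gives $\|\Delta^{(j)}\|\le\ell^{-J}$ for $|j|\le1$. So $P$ is continuous. The two identities in (2) follow from uniqueness, as \eqref{rec} is invariant under shift and reversal. Finally, $\omega$ is recovered from the orbit of $P(\omega)$ by reduction modulo $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{degrees}}]
We have $d_1(f)=q$ by Corollary \ref{leading}. Since $f$ is conjugate to $f^{-1}$, Lemma \ref{deglem} gives $d_j(f)=d_{n-j}(f)$.

Put $\nu:=(k-1)k^{m-1}$ and let $N\ge2$. There are $\nu^N$ admissible sequences $\xi^{(0)},\dots,\xi^{(N)}$ with $\xi^{(0)}=\one$. At least $\nu^N/k^m$ of them end in the same element $\eta$. For each of these, the contraction in the proof of Lemma \ref{shoe} solves the equations \eqref{rec} for $1\le j\le N-1$, with
$$x^{(0)}=\one,\qquad x^{(N)}=\eta,\qquad x^{(j)}\equiv\xi^{(j)}\pmod\ell .$$
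Modulo $\ell$, the Jacobian matrix of this system is block diagonal with invertible blocks $F'(\xi^{(j)})$. So these solutions are isolated.

The assignment $(x^{(j)})\mapsto f^{-1}(\Phi(\one,x^{(1)}))$ identifies the solution set of the system with the open subset of
$$\{x=\one\}\cap f^{-N}(\{x=\eta\})$$
formed by the points whose images under $f,\dots,f^N$ avoid $Z$. By Lemma \ref{deglem}\,(2), $\deg_m(f^N)\ge\nu^N/k^m$. Hence $d_m(f)\ge\nu$. For $j<m$, the choice of $k$ gives
\[ d_{n-j}(f)=d_j(f)\le q^{m-1}<(3k)^{m-1}\le\nu. \qedhere\]
\end{proof}

\begin{setup}\label{split}
{\bf Stable and unstable subspaces}
\vskip 1pc

Fix $\omega\in\Omega$, and write $x^{(j)}=x^{(j)}(\omega)$. Define elements of $\GL_m(\bbZ_\ell)$ by
$$G_j:=\gamma'(x^{(j+1)}-x^{(j)}),\quad H_j:=\gamma'(x^{(j-1)}-x^{(j)}),\quad C_j:=F'(x^{(j)})+\ell G_j+\ell H_j .$$
Differentiating \eqref{rec}, we see that $f_*$ sends the tangent vector $(v^{(j-1)},v^{(j)})$ at $P(\sigma^j\omega)$ to $(v^{(j)},v^{(j+1)})$, where
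\begin{equation}\label{lin}
C_jv^{(j)}=\ell G_jv^{(j+1)}+\ell H_jv^{(j-1)} .
\end{equation}
By the contraction principle, there is a unique sequence $(U_j)_{j\in\bbZ}$ of $m\times m$ matrices over $\bbZ_\ell$ with
$$U_j=(C_j-\ell^2H_jU_{j-1})^{-1}G_j .$$
These matrices lie in $\GL_m(\bbZ_\ell)$, and
\begin{equation}\label{cocycle}
U_j^{-1}\equiv\gamma'(\xi^{(j+1)}-\xi^{(j)})^{-1}F'(\xi^{(j)})\pmod\ell .
\end{equation}
Define two subspaces of the tangent space $K^m\oplus K^m$ at $P(\omega)$ by
$$E^u(\omega):=\{(\ell U_{-1}v,\ v):v\in K^m\},\qquad E^s(\omega):=r_*E^u(\check\omega).$$
Their reductions are $0\oplus\kappa^m$ and $\kappa^m\oplus0$, so they are complementary.

By \eqref{lin}, the relation $v^{(j-1)}=\ell U_{j-1}v^{(j)}$ implies $v^{(j)}=\ell U_jv^{(j+1)}$. So the family $E^u$ is $f_*$-invariant. The same holds for $E^s$, because $rfr=f^{-1}$. If $\sigma^L\omega=\omega$ with $L\ge1$, then $f^L_*$ acts on $E^u(\omega)$, in the coordinate $v$, by
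\begin{equation}\label{mono}
\ell^{-L}\,U_{L-1}^{-1}\cdots U_0^{-1}.
\end{equation}
Hence all eigenvalues of $f^L_*$ on $E^u(\omega)$ have absolute value $\ell^{L}$. By reversal, those on $E^s(\omega)$ have absolute value $\ell^{-L}$.
\end{setup}

The next computation will show that $E^u$ has no invariant subfamily.

\begin{lemma}\label{span}
For $\eta\in\Sigma$ with $\eta_1\ne1$, let $Q(\eta)\in\GL_m(\kappa)$ be the reduction of
$$\gamma'(\one-\eta)^{-1}F'(\eta)\,\gamma'(\eta-\one)^{-1}.$$
Then, for every nonzero $v\in\kappa^m$, the vectors $Q(\eta)v$ span $\kappa^m$.
\end{lemma}

\begin{proof}
We compute in $\kappa$, with $i$ and $j$ running from $2$ to $m$. Put
$$\delta:=\eta_1-1,\qquad b_i:=\delta v_i-\frac{v_1}{\delta},\qquad w_i:=\frac{v_1}{\delta}+\frac{b_i}{\eta_i},\qquad t:=v_1+\sum_iw_i .$$
By \eqref{jac},
$$k^{-1}Q(\eta)v=\Bigl(t,\ \Bigl(\frac{\eta_i-1}{\delta}\,t-\delta w_i\Bigr)_i\Bigr).$$
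Suppose that a linear form with coefficients $c_1,\dots,c_m$ vanishes on all these vectors. Then
\begin{equation}\label{laurent}
t\Bigl(c_1+\sum_ic_i\frac{\eta_i-1}{\delta}\Bigr)-\delta\sum_ic_iw_i=0 .
\end{equation}
The left side is a Laurent polynomial in $\delta,\eta_2,\dots,\eta_m$. Its exponents lie in $[-2,2]$ for $\delta$ and in $[-1,1]$ for each $\eta_i$. These variables independently take at least $k-1\ge5$ nonzero values each. So \eqref{laurent} holds identically.

Since $v\ne0$ and $m\ge2$, some $b_j$ is a nonzero element of $\kappa[\delta^{\pm1}]$. View \eqref{laurent} as a Laurent polynomial in the $\eta_i$ over this ring. The coefficient of $1/\eta_j$ is
$$b_j\Bigl(c_1-\delta^{-1}\sum_ic_i-\delta c_j\Bigr),$$
so $c_1=c_j=0$. For $i\ne j$, the coefficient of $\eta_i/\eta_j$ is $b_jc_i/\delta$, so $c_i=0$. The linear form is therefore zero.
\end{proof}

\begin{lemma}\label{four}
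Let $N\ge1$, let $\Omega_0\subseteq\Omega$ be open, and let $V(\omega)$, $\omega\in\Omega_0$, be a continuous family of subspaces of the tangent spaces at $P(\omega)$. Suppose that $f^L_*V(\omega)=V(\omega)$ whenever $\sigma^L\omega=\omega$ and $N\mid L$. Then, for every periodic $\omega\in\Omega_0$, the subspace $V(\omega)$ is one of
$$0,\qquad E^s(\omega),\qquad E^u(\omega),\qquad K^n .$$
\end{lemma}

\begin{proof}
At a periodic point, the separation of eigenvalues in \ref{split} gives $V=V^s\oplus V^u$ with $V^s\subseteq E^s$ and $V^u\subseteq E^u$. Counting dimensions, we get $\widetilde V=\widetilde{V^s}\oplus\widetilde{V^u}$. Hence $\widetilde{V^u}=\widetilde V\cap(0\oplus\kappa^m)$.

Fix a periodic $\omega_0\in\Omega_0$, and write $\widetilde{V^u}(\omega_0)=0\oplus W$. Choose $J$ so that every sequence agreeing with $\omega_0$ for $|j|\le J$ lies in $\Omega_0$ and has the same $\widetilde V$ as $\omega_0$. Every periodic sequence of this kind then has $\widetilde{V^u}=0\oplus W$.

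Let $L$ be a large multiple of $N$. There are $L$-periodic sequences $\omega_\eta\in\Omega$, indexed by the $\eta\in\Sigma$ with $\eta_1\ne1$, which agree with $\omega_0$ for $|j|\le J$, have the terms $\one,\eta,\one$ in the positions $J+2,J+3,J+4$, and are otherwise independent of $\eta$. Apply \eqref{cocycle} and \eqref{mono} to $\omega_\eta$. We obtain matrices $A,B\in\GL_m(\kappa)$, independent of $\eta$, such that
$$A\,Q(\eta)\,B\,W=W\quad\text{for all these }\eta .$$
By Lemma \ref{span}, $W$ is $0$ or $\kappa^m$. So $V^u(\omega_0)$ is $0$ or $E^u(\omega_0)$. The same argument for the family $r_*V(\check\omega)$ shows that $V^s(\omega_0)$ is $0$ or $E^s(\omega_0)$.
\end{proof}

\begin{lemma}\label{zariski}
The set $P(\Omega)$ is Zariski dense in $\bbA^n$.
\end{lemma}

\begin{proof}
Its Zariski closure $X$ is $f$-invariant. The set $\Omega_0$ of those $\omega$ for which $X$ is smooth at $P(\omega)$ is open and non-empty. Lemma \ref{four} applies to the tangent spaces $V(\omega):=T_{P(\omega)}X$. Fix a periodic $\omega\in\Omega_0$. It suffices to show that $V(\omega)$ lies in neither $E^s(\omega)$ nor $E^u(\omega)$.

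For $J\ge1$, choose $\omega_J\ne\omega$ in $\Omega$ which agrees with $\omega$ for all $j\le J$. Put $\Delta^{(j)}:=x^{(j)}(\omega_J)-x^{(j)}(\omega)$ and $\theta:=\sup_{j\le-1}\|\Delta^{(j)}\|\le1$. By Lemma \ref{shoe}\,(1), we have $\theta\le\ell^{-1}\max(\theta,\|\Delta^{(0)}\|)$. Hence
$$\|\Delta^{(-1)}\|\le\ell^{-1}\|\Delta^{(0)}\| .$$
By Lemma \ref{shoe}\,(2), the vectors $(\Delta^{(-1)},\Delta^{(0)})$ are nonzero and tend to $0$ as $J\to\infty$. Their directions have a limit point in the compact space $\bbP^{n-1}(\bbQ_\ell)$. This limit is tangent to $X$, and it is spanned by a vector $(v^{(-1)},v^{(0)})$ with $\|v^{(-1)}\|<\|v^{(0)}\|$. Such a vector does not lie in $E^s(\omega)$. Symmetrically, sequences agreeing with $\omega$ for all $j\ge-J$ give a vector of $V(\omega)$ outside $E^u(\omega)$.
\end{proof}

\begin{proposition}\label{nodist}
No positive power of $f$ preserves a non-trivial distribution.
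\end{proposition}

\begin{proof}
Suppose that $f^N$ preserves a non-trivial distribution $\cF$. Then it also preserves $r_*\cF$. By Lemma \ref{zariski}, the inverse image $\Omega_0$ under $P$ of the regular locus of $\cF$ is non-empty and open. By Lemma \ref{four}, the fibre of $\cF$ at $P(\omega)$ is $E^s(\omega)$ or $E^u(\omega)$ for every periodic $\omega\in\Omega_0$. In particular, $\cF$ has rank $m$.

After exchanging $\cF$ and $r_*\cF$ if necessary, we may assume that the fibre is $E^u$ at one periodic sequence. Reductions are locally constant, so the same holds at all periodic sequences in a neighbourhood of it. By invariance, it holds at all periodic sequences in a non-empty $\sigma^N$-invariant open set $\Omega_1\subseteq\Omega_0$. Both $\Omega_1$ and its reversal are dense and open. So there is a periodic $\omega$ with $\omega,\check\omega\in\Omega_1$. At $P(\omega)$, the fibres of $\cF$ and $r_*\cF$ are $E^u(\omega)$ and $E^s(\omega)$.

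Let $\mathcal U$ be the set of points where $\cF$ and $r_*\cF$ are both regular and have complementary fibres. It is Zariski open and $f^N$-invariant, and we have just seen that it is non-empty.

We claim that $\mathcal U\cap Z=\emptyset$. At a point $p\in Z$, the map $r_*$ is the identity on the hyperplane $T_pZ$. If $\cF$ is regular at $p$, the fibres of $\cF$ and $r_*\cF$ therefore both contain $\cF_p\cap T_pZ$. This space has dimension at least $m-1\ge1$, which proves the claim.

Thus the hyperplane $Z$ is an irreducible component of the $f^N$-invariant proper closed set $\bbA^n\setminus\mathcal U$. So some positive power of $f$ preserves $Z$. This contradicts Corollary \ref{leading}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{MM}}]
Part (1) follows from Propositions \ref{degrees} and \ref{nodist}; see also \ref{dist}. Part (2) follows from Proposition \ref{dense} and Corollary \ref{leading}.

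For (3), let $S$ be an irreducible component of the fixed locus of $f^L$, where $L\ge1$. The two polynomials $y_1\circ f^{\pm L}-y_1$ vanish on $S$. By Corollary \ref{leading}, we get $S_\infty\subseteq\Pi$, so $\dim S\le n-2$. For a curve $C$, the vectors $v$ such that $C+v$ meets $S$ form the constructible set $S-C$, of dimension at most $n-1$. There are only countably many such $S$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{UI}}]
Each $f_i$ is conjugate to $f$, so it satisfies Theorem \ref{MM}\,(1). By Corollary \ref{indep}, only part (1) remains.

The map $f_i$ satisfies \ref{hyp}, with $\Pi_i:=\Pi_{f_i}=\{x_i=y_i=0\}\subset H_\infty$. We show by induction on $i=0,\dots,m$ that there is a family of irreducible subvarieties $Y$, defined over $\overline\bbQ$ and with Zariski dense union in $\bbA^{2m}$, such that
$$\dim Y=2m-2i,\qquad Y_\infty\subseteq\Pi_1\cap\dots\cap\Pi_i,\qquad Y\subseteq\Per(f_1)\cap\dots\cap\Per(f_i).$$
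For $i=0$, take $Y=\bbA^{2m}$. Let $i<m$, and let $Y$ be a member of the $i$-th family. Then $\dim Y\ge2$ and
$$\dim(Y_\infty\cap\Pi_{i+1})\le\dim(\Pi_1\cap\dots\cap\Pi_{i+1})=2m-2i-3=\dim Y-3 .$$
So Proposition \ref{dense} applies to $f_{i+1}$ and $Y$. The subvarieties $S$ which it provides are defined over $\overline\bbQ$, and as $Y$ varies they form the next family. For $i=m$ we obtain a Zariski dense set of algebraic points which are periodic for all the $f_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} M. Abboud, \emph{Unlikely intersections problem for automorphisms of Markov surfaces}, arXiv:2401.05762.

\bibitem{ADP} K. Allen, D. DeMark and C. Petsche, \emph{Non-Archimedean H\'enon maps, attractors, and horseshoes}, Res. Number Theory \textbf{4} (2018).

\bibitem{AA} S. Aubry and G. Abramovici, \emph{Chaotic trajectories in the standard map. The concept of anti-integrability}, Phys. D \textbf{43} (1990), 199--219.

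\bibitem{BD} M. Baker and L. DeMarco, \emph{Preperiodic points and unlikely intersections}, Duke Math. J. \textbf{159} (2011), 1--29.

\bibitem{CD} S. Cantat and R. Dujardin, \emph{Finite orbits for large groups of automorphisms of projective surfaces}, Compos. Math. \textbf{160} (2024), 120--175.

\bibitem{DeV} R. DeVogelaere, \emph{On the structure of symmetric periodic solutions of conservative systems, with applications}, Contributions to the Theory of Nonlinear Oscillations IV, Princeton Univ. Press, 1958, 53--84.

\bibitem{DS} T.-C. Dinh and N. Sibony, \emph{Une borne sup\'erieure pour l'entropie topologique d'une application rationnelle}, Ann. of Math. (2) \textbf{161} (2005), 1637--1644.

\bibitem{DF} R. Dujardin and C. Favre, \emph{The dynamical Manin--Mumford problem for plane polynomial automorphisms}, J. Eur. Math. Soc. \textbf{19} (2017), 3421--3465.

\bibitem{Fa} N. Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. \textbf{18} (2003), 109--122.

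\bibitem{GT} T. Gauthier and J. Taflin, \emph{Sparsity and uniformity in dynamical Manin--Mumford problems}, arXiv:2610.15169.

\bibitem{GZ} T. Gauthier and Y. Zhang, \emph{The Dynamical Manin--Mumford Conjecture for automorphisms of H\'enon type}, arXiv:2611.28843.

\bibitem{GTZ} D. Ghioca, T. J. Tucker and S. Zhang, \emph{Towards a dynamical Manin--Mumford conjecture}, Int. Math. Res. Not. (2011), 5109--5122.

\bibitem{MS} Y. Matsuzawa and K. Sano, \emph{On the height boundedness of periodic and preperiodic points of dominant rational self-maps on projective varieties}, arXiv:2603.09010.

\bibitem{RV} J. A. G. Roberts and F. Vivaldi, \emph{Signature of time-reversal symmetry in polynomial automorphisms over finite fields}, Nonlinearity \textbf{18} (2005), 2171--2192.

\bibitem{Wang} L. Wang, \emph{Periodic points and arithmetic degrees of certain rational self-maps}, arXiv:2201.12750.

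\bibitem{Xie} J. Xie, \emph{Algebraic dynamics and recursive inequalities}, arXiv:2402.12678.

\bibitem{YZ} X. Yuan and S.-W. Zhang, \emph{The arithmetic Hodge index theorem for adelic line bundles}, Math. Ann. \textbf{367} (2017), 1123--1171.

\end{thebibliography}

\end{document}
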